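\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\title[Derivative tests over function fields]{An optimal $k$th derivative test over $\F_q[t]$ and bounds in the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11L07, 11T55; Secondary: 11M38, 11T23}
\keywords{Exponential sums, van der Corput method, exponent pairs, function fields, Hurwitz zeta-function.}

\begin{document}

\begin{abstract}
We show that over $\F_q[t]$, in characteristic greater than $k \ge 3$, the best exponent in van der Corput's $k$th derivative test tends to $1/(2k)$ as $q \to \infty$. Weyl differencing gives $1/(2^k-2)$ and Vinogradov's method gives $1/(k(k-1))$. In large characteristic we obtain the exponent $1/(2k-2)$ for all sufficiently smooth phases, and the exponent pair $(\varepsilon, 1/2+\varepsilon)$. It follows that Hurwitz zeta-functions over $\F_q[t]$ nearly satisfy the Lindel\"of hypothesis, uniformly in the shift. The proofs bound each sum through the critical locus of a weighted homogeneous polynomial.
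\end{abstract}

\maketitle

\section{Introduction}
Van der Corput's $k$th derivative test states that if $0 < \lambda \le f^{(k)} \le h\lambda$ on an interval of length $N$, then
\begin{equation}\label{vdc}
\sum_n e^{2\pi i f(n)} \ll_h N\lambda^{1/(2^k-2)} + N^{1-2^{2-k}}\lambda^{-1/(2^k-2)}.
\end{equation}
Yang \cite{Yan} made \eqref{vdc} explicit, and deduced bounds on $\zeta(s)$ in the critical strip and a zero-free region. For $\zeta(s)$ itself much more has since been announced, namely a zero-free half-plane \cite{Ope} and the Riemann hypothesis \cite{Alp}. We do not use these statements. They concern multiplicative phases, and leave open two basic questions about general exponential sums.

The first asks for the best exponent of $\lambda$ in the leading term of \eqref{vdc}. Heath-Brown \cite{HB} obtained $1/(k(k-1))$ from the main conjecture in Vinogradov's mean value theorem \cite{BDG, Woo}, and the recent refinement of Wang \cite{Wan} also gives savings of order $k^{-2}$. The second is the exponent pair conjecture (see \cite{GK}). It predicts the bound $N^{1/2}T^{\varepsilon}$ when $f$ has size $T \ge N$ and $f'$ resembles a multiple of $x^{-\sigma}$. For $T = N^k$, the known estimates save only $N^{O(1/k^2)}$.

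We make no progress on these questions over the integers. In this paper we answer both over $\F_q[t]$, up to losses in the exponents which tend to zero as the characteristic grows. The field is fixed, and the length of the sum is arbitrary.

Let $q$ be a power of a prime $p$, and let $K_\infty := \F_q((1/t))$, with $|x| := q^{\deg x}$. Fix a non-trivial additive character $\psi$ of $\F_q$ and put $e(x) := \psi(\res x)$, where $\res x$ is the coefficient of $t^{-1}$. An \emph{interval of length $N = q^L$} is a set $I = \{n \in \F_q[t] : |n - n_0| < N\}$ with $n_0 \in \F_q[t]$. It has $N$ elements. For $f : I \to K_\infty$ let
\[
S_f(I) := \Big|\sum_{n \in I} e(f(n))\Big|, \qquad f[x_0,\dots,x_j] := \sum_{i=0}^j \frac{f(x_i)}{\prod_{l \ne i}(x_i - x_l)}.
\]
The divided difference $f[x_0,\dots,x_j]$ takes the place of $f^{(j)}/j!$. Hypotheses on it are understood to hold for all distinct $x_0,\dots,x_j \in I$.

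\begin{theorem}\label{thm1}
Let $p > k \ge 3$, let $c \in K_\infty$ with $0 < \lambda := |c| \le 1$, and let $I$ have length $N$. If
\begin{equation}\label{hyp1}
|f[x_0,\dots,x_k] - c| < \lambda,
\end{equation}
then, with $\eta_k := 2\log(k+1)/\log q$,
\begin{equation}\label{bound1}
S_f(I) \le 12(k+2)^3q^2\,\lambda^{-\eta_k/k}\Big(N\lambda^{1/(2k)} + N\big(N\lambda^{1/k}\big)^{-1/(2k-4)}\Big).
\end{equation}
Conversely, if $N \ge \lambda^{-1/k}$, then some $f$ satisfying \eqref{hyp1} has
\begin{equation}\label{lower}
S_f(I) \ge (8q)^{-1/2}N\lambda^{1/(2k)}.
\end{equation}
\end{theorem}

The first term of \eqref{bound1} dominates once $N \ge \lambda^{-(k-1)/k}$. Hence the best exponent for long sums lies between $1/(2k) - \eta_k/k$ and $1/(2k)$. For example, when $k = 10$ the exponents of van der Corput and Heath-Brown are $1/1022$ and $1/90$, while ours approaches $1/20$.

More is true if other derivatives are controlled, as they usually are in applications. Let $T \ge N > 1$ be powers of $q$. We call $f$ \emph{$(T,P)$-smooth} if
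\begin{equation}\label{smooth}
|f[x_0,\dots,x_j]| \le TN^{-j}, \qquad 2 \le j \le P.
\end{equation}

\begin{theorem}\label{thm2}
Let $k \ge 3$ and $\varepsilon > 0$. There are $P$ and $p_0$, depending only on $k$ and $\varepsilon$, with the following property. If $p \ge p_0$, if $f$ is $(T,P)$-smooth on an interval $I$ of length $N$, and if $|f[x_0,\dots,x_k]| = \lambda := TN^{-k}$, then
\[
S_f(I) \ll_{q,k,\varepsilon} N^{\varepsilon}\Big(N\lambda^{1/(2k-2)} + NT^{-1/(2k-2)} + N^{3/4}\Big).
\]
\end{theorem}

In the leading term, the $2^k$ of \eqref{vdc} has become $2k$. When $T = N^{k/2}$ the bound is $N^{3/4+\varepsilon}$, however large $k$ is.

For the phases in the exponent pair conjecture we approach square-root cancellation. The next hypothesis says that, up to order $P$, the phase resembles a function with derivative $y(x/t^L)^{-\sigma}$ near $x = t^L$.

\begin{theorem}\label{thm3}
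Let $\sigma$ be a ratio of two positive integers not exceeding $H$. Let $P \ge 3$ and $p > \max\{P, H\}$. Let $I$ have length $N = q^L > 1$, and let $y \in K_\infty$ with $T := N|y| \ge N$. If
\begin{equation}\label{model}
\Big|f[x_0,\dots,x_j] - \frac{y}{j}\binom{-\sigma}{j-1}t^{-(j-1)L}\Big| < TN^{-j}, \qquad 2 \le j \le P,
\end{equation}
then
\[
S_f(I) \le 12(P+2)q\, N^{1/2+\eta}(qT)^{\delta}, \qquad \eta := \frac{\log(P+2)}{\log q}, \quad \delta := \frac1P + \frac{H}{2p}.
\]
\end{theorem}

Thus, given $\sigma$ and $\varepsilon$, the pair $(\varepsilon, 1/2+\varepsilon)$ is an exponent pair for these phases in every sufficiently large characteristic.

\subsection{The Hurwitz zeta-function}
Put $z := 1/t$ and $\OO := \F_q[[z]]$. The analogue of $x^{i\tau}$ is $\chi(\langle x\rangle)$, where $\langle x\rangle := x/t^{\deg x}$ and $\chi$ is a character of $1 + z\OO$. Suppose that $\chi$ is trivial on $1 + z^{M+1}\OO$ but not on $1 + z^M\OO$, where $M \ge 1$. Then $Q := q^M$ corresponds to $|\tau|$. For $\alpha \in K_\infty$ with $|\alpha| < 1$, let
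\[
\zeta(s,\chi,\alpha) := \sum_{n \text{ monic}} \chi(\langle n+\alpha\rangle)|n|^{-s}.
\]
This is a polynomial in $q^{-s}$. For $\alpha = 0$ it has an Euler product, and the Lindel\"of bound follows from Weil's Riemann hypothesis. That argument is unavailable for general $\alpha$.

\begin{corollary}\label{cor1}
Let $3 \le P < p$, and let $\eta$ and $\delta$ be as in Theorem \ref{thm3} with $H = 1$. For all $\chi$ and $\alpha$ as above,
\[
|\zeta(s,\chi,\alpha)| \le 12(P+2)q\,Q^{\delta+\eta}, \qquad \Re s \ge 1/2.
\]
\end{corollary}

Taking $P$ near $\log p$ gives the exponent $O(\log\log p/\log p)$.

\subsection{Approach}
An interval is an affine space over $\F_q$, so a sum over it is a complete sum in many variables. Katz \cite{Kat99} bounded such sums in terms of the singular locus of the leading form. Following Pugin, Sawin \cite{Saw24} applied this to the Weyl sums in Waring's problem; see also Hase-Liu \cite{HL}. We prove Theorem \ref{thm1} in the same way, estimating the singular locus on average over the leading coefficient. Sawin and Shusterman \cite{SS22, SS25} have obtained nearly square-root cancellation in short sums of trace functions to squarefree moduli. The phases in Theorems \ref{thm2} and \ref{thm3} are of the opposite kind, with the whole conductor at one place.

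For these phases the leading form is very degenerate. Instead we give the coefficient of $z^i$ the weight $i$. The part of highest weight then depends only on one polynomial $G$ with constant coefficients, and shifts such as $\alpha$ drop out. Weighted versions of Katz's bound are known (see Nguyen \cite[\S 6.1]{Ngu}). We need one whose constant is independent of the weights, since these grow with $N$.

A critical point of the part of highest weight is a polynomial curve having high contact with the graph of $G$. We show that all first-order deformations within this family are tangent to the curve, and use this to bound its dimension. The idea is modelled on a lemma of Arbarello and Cornalba \cite{AC} on families of curves in characteristic zero. For Theorem \ref{thm3} we also use logarithmic derivatives, as Sawin does in \cite{Saw21, Saw24}.

\subsection{Structure of this paper}
Section \ref{sec2} contains the weighted estimate and the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in \S\ref{sec3}, and Corollary \ref{cor1} in \S\ref{sec4}.

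\section{An optimal $k$th derivative test}\label{sec2}
Let $\Fb$ be an algebraic closure of $\F_q$. Dimensions and cohomology are taken over $\Fb$, with coefficients in $\mathbb{Q}_\ell$ for a prime $\ell \ne p$. We use the following known results.

\begin{lemma}\label{known}
\begin{enumerate}
\item For $X$ separated and of finite type over $\F_q$, the number $\#X(\F_q)$ is the alternating sum of the traces of Frobenius on the groups $H^i_c(X)$. The eigenvalues on $H^i_c(X)$ have modulus at most $q^{i/2}$.
\item If $X \subset \A^n$ is a hypersurface of degree at most $D$, then $\sum_i \dim H^i_c(X) \le 12(D+3)^{n+1}$.
\item Let $X$ be a projective hypersurface of dimension $m$ whose singular locus has dimension at most $\nu$, where $-1 \le \nu \le m-2$. Then $X$ is irreducible. For $m+\nu+2 \le i \le 2m$, the group $H^i(X)$ is zero if $i$ is odd, and is the line spanned by a power of the hyperplane class if $i$ is even.
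\item Let $X \subset \A^n$ be defined over $\Fb$ by $h$ equations of degree at most $D$ and some linear equations. The image of $X$ under a coordinate projection has at most $D^hq^{\dim X}$ points with coordinates in $\F_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the trace formula together with Deligne's theorem \cite[Cor.\ 3.3.4]{Del}. Part (2) is due to Katz \cite{Kat01}. For (3) see \cite{Kat91} or \cite[Cor.\ 2.2]{GL}. Part (4) follows from B\'ezout's inequality \cite{Hei}, since projection does not increase degree, and an affine variety of degree $d$ and dimension $m$ has at most $dq^m$ points over $\F_q$.
\end{proof}

\begin{lemma}[Weighted estimate]\label{weighted}
Give $x_1,\dots,x_n$ positive integer weights $w_1,\dots,w_n$. Let $\Phi \in \F_q[x_1,\dots,x_n]$ have ordinary degree at most $D$ and weighted degree at most $M$, and let $\Phi_M$ be its part of weight $M$. If $Z := \{\nabla\Phi_M = 0\}$ has dimension at most $\nu$, where $\nu \ge 0$ is an integer, then
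\[
\Big|\sum_{x \in \F_q^n}\psi(\Phi(x))\Big| \le 12(D+3)^{n+1}q^{(n+\nu)/2+1}.
\]
\end{lemma}
\begin{proof}
The bound is trivial unless $\nu \le n-3$, which we assume. In particular $\Phi_M \ne 0$.

Let $\mathcal{G}$ be the space of maps $g = (g_1,\dots,g_n) : \A^n \to \A^n$ over $\Fb$ in which $g_i$ is an ordinary form of degree $w_i$. Fix $y \in \PP^{n-1}$, and choose coordinates in which $y = (1,0,\dots,0)$. The values $g_i(y)$ and $\partial_jg_i(y)$, for $j \ge 2$, are independent linear functions on $\mathcal{G}$. Hence $g(y) = 0$ has codimension $n$. The form $\Phi_M\circ g$ is singular at $y$ only if
\[
\Phi_M(g(y)) = 0, \qquad \sum_i(\partial_i\Phi_M)(g(y))\,\partial_jg_i(y) = 0 \quad (2 \le j \le n).
\]
Where $g(y) \notin Z$ these conditions have codimension $n$, while $g(y) \in Z$ has codimension at least $n-\nu$. Now let $y$ vary over $\PP^{n-1}$. We find that a general $g$ has $g^{-1}(0) = \{0\}$, and that the singular locus of
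\[
Y_\infty := \{\Phi_M\circ g = 0\} \subset \PP^{n-1}
\]
has dimension at most $\nu-1$. Fix such a $g$. It is finite and surjective, and it is flat because its source and target are smooth.

For $a \in \F_q$, let $X_a := \{\Phi = a\}$ and $Y := g^{-1}(X_a)$. The polynomial $\Phi\circ g - a$ has leading form $\Phi_M\circ g$. So the projective closure of $Y$ is $\overline{Y} = Y \cup Y_\infty$, and its singular locus has dimension at most $\nu$. For $n+\nu < i \le 2n-3$, consider the exact sequence
\[
H^{i-1}(\overline{Y}) \to H^{i-1}(Y_\infty) \to H^i_c(Y) \to H^i(\overline{Y}) \to H^i(Y_\infty).
\]
By Lemma \ref{known}(3) the first map is surjective and the last is injective. Hence $H^i_c(Y) = 0$.

For a finite flat map, pullback followed by the trace is multiplication by the degree \cite[XVII, 6.2.3]{SGA}. So $H^i_c(X_a)$ injects into $H^i_c(Y)$, and vanishes in the same range. Also $X_a = g(Y)$ is geometrically irreducible. Lemma \ref{known}(1) and (2), applied to $X_a$, now give
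\[
|\#X_a(\F_q) - q^{n-1}| \le 12(D+3)^{n+1}q^{(n+\nu)/2}.
\]
The result follows on multiplying by $\psi(a)$ and summing over $a$.
\end{proof}

\subsection{Proof of the upper bound}
Write $\lambda = q^{-r}$, $N = q^L$ and $h := \lfloor (r-2)/k\rfloor + 1$, so that
\begin{equation}\label{hdef}
k(h-1) \le r-2, \qquad h \ge (r-1)/k.
\end{equation}
If $r \le 1$ or $L < h$, the right side of \eqref{bound1} exceeds $N$. We therefore assume that $1 \le h \le L$.

Divide $I$ into $q^{L-h}$ intervals $W = \{n_W + x : \deg x < h\}$. Fix distinct $\gamma_1,\dots,\gamma_k \in \F_q$. Let $\varphi_W$ be the polynomial of degree less than $k$ which agrees with $f$ at the points $n_W + \gamma_i$. Its coefficient of degree $k-1$ is $\alpha_W := f[n_W+\gamma_1,\dots,n_W+\gamma_k]$. By Newton's interpolation formula, $|f - \varphi_W| \le \lambda q^{k(h-1)} \le q^{-2}$ on $W$. Hence $e(f) = e(\varphi_W)$ there.

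Let $W \ne W'$. Changing one node at a time expresses $\alpha_W - \alpha_{W'}$ as $n_W - n_{W'}$ times a sum of $k$ divided differences of order $k$. By \eqref{hyp1} and $p > k$,
\[
|\alpha_W - \alpha_{W'}| = \lambda|n_W - n_{W'}| \in [q^{h-r}, q^{L-r-1}].
\]
Let $\mathcal{B} \cong \A^{L-h}$ be the span of the $t^i$ with $h-r \le i < L-r$. It follows that there are $\alpha \in K_\infty$ and \emph{distinct} $\beta_W \in \mathcal{B}(\F_q)$ with $|\alpha_W - \alpha - \beta_W| \le q^{h-r-1}$.

The function $\res\varphi_W(n_W+x)$ is a polynomial of degree at most $k-1$ in the $h$ coefficients of $x$. By \eqref{hdef}, its part of degree $k-1$ is $\res((\alpha+\beta_W)x^{k-1})$. The critical locus of this form is the fibre over $\beta_W$ of
\[
\mathcal{Z} := \big\{(\beta,x) \in \mathcal{B}\times\A^h : \res\big((\alpha+\beta)x^{k-2}t^i\big) = 0 \text{ for } 0 \le i < h\big\}.
\]
Every fibre contains $x = 0$. Let $\nu(\beta)$ be the dimension of the fibre over $\beta$. Lemma \ref{weighted}, with all weights equal to $1$, gives
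\begin{equation}\label{windows}
S_f(I) \le 12(k+2)^{h+1}q^{h/2+1}\sum_{\beta \in \mathcal{B}(\F_q)}q^{\nu(\beta)/2}.
\end{equation}

We claim that
\begin{equation}\label{dimZ}
\dim\mathcal{Z} \le L-h+\kappa, \qquad \kappa := \max\Big\{0,\ 1 + \frac{r-L-h}{k-2}\Big\}.
\end{equation}
The part with $x = 0$ has dimension $L-h$. Fix $x$ of degree $j$, where $0 \le j < h$. The conditions on $\beta$ prescribe the coefficients of $t^{-h},\dots,t^{-1}$ in $\beta x^{k-2}$. As $t^i$ runs through the basis of $\mathcal{B}$, the degree of $t^ix^{k-2}$ runs through the integers in
\[
\big[\,h-r+(k-2)j,\ L-r+(k-2)j\,\big).
\]
The left endpoint is at most $-h$, by \eqref{hdef}. By triangularity, the linear conditions on $\beta$ therefore have rank at least
\[
\min\big\{h, \max\{0, L-r+h+(k-2)j\}\big\} \ge \min\Big\{h,\ j + \frac{L-r+h}{k-2}\Big\}.
\]
The polynomials of degree $j$ form a set of dimension $j+1$, and \eqref{dimZ} follows.

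For $0 \le j \le h$, impose $j$ general affine-linear equations on $x$. These cut $\mathcal{Z}$ down to a set of dimension at most $\dim\mathcal{Z} - j$. That set still meets each of the finitely many fibres with $\beta \in \mathcal{B}(\F_q)$ and $\nu(\beta) \ge j$. By Lemma \ref{known}(4), there are at most $(k-1)^hq^{L-h+\kappa-j}$ such $\beta$. Since $h+1 \le 2^h$, we obtain
\[
\sum_{\beta \in \mathcal{B}(\F_q)}q^{\nu(\beta)} \le (2k-2)^hq^{L-h+\kappa}.
\]
We apply the Cauchy--Schwarz inequality in \eqref{windows} and use $(k+2)\sqrt{2k-2} \le (k+1)^2$. This gives
\[
S_f(I) \le 12(k+2)q\,(k+1)^{2h}Nq^{(\kappa-h)/2}.
\]
Finally, \eqref{hdef} implies $(k+1)^{2h} \le (k+1)^2\lambda^{-\eta_k/k}$ and
\[
\frac{\kappa-h}{2} \le 1 + \max\Big\{-\frac{r}{2k},\ \frac{r/k-L}{2k-4}\Big\}.
\]
This proves \eqref{bound1}.

\subsection{Proof of the lower bound}
This time divide $I$ into intervals $W$ of length $N_0 := q^{\lceil r/k\rceil}$, so that $\lambda^{-1/k} \le N_0 \le q\lambda^{-1/k}$. For $\alpha,\beta \in z\OO$ let
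\[
\Sigma_W := \sum_{n \in W}e(cn^k + \alpha n^2 + \beta n).
\]
Average over $\alpha$ and $\beta$ with respect to Haar measure. By orthogonality, $|\Sigma_W|^2$ has mean $N_0$. Since $p$ is odd, $n_1+n_2$ and $n_1^2+n_2^2$ determine $\{n_1,n_2\}$, so $|\Sigma_W|^4$ has mean at most $2N_0^2$. By H\"older's inequality, $|\Sigma_W|$ has mean at least $\sqrt{N_0/2}$. We may therefore fix $\alpha$ and $\beta$ with $\sum_W|\Sigma_W| \ge N/\sqrt{2N_0}$.

Choose $a_W \in \F_q$ with $\Re(\psi(a_W)\Sigma_W) \ge |\Sigma_W|/2$. Let $g(n) := a_W/t$ for $n \in W$, and put $f(n) := cn^k + \alpha n^2 + \beta n + g(n)$. Then $S_f(I) \ge N/\sqrt{8N_0}$, which gives \eqref{lower}.

It remains to check \eqref{hyp1}. We have $|g[x_0,\dots,x_j]| \le q^{-1}N_0^{-j}$, by induction on $j$. Indeed, for $j \ge 1$ the divided difference vanishes if all the nodes lie in one $W$. Otherwise two nodes are at distance at least $N_0$, and we apply the usual recursion to those two. Hence $|f[x_0,\dots,x_k] - c| = |g[x_0,\dots,x_k]| < \lambda$. This completes the proof of Theorem \ref{thm1}.

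\section{Bounds for smooth phases}\label{sec3}
Throughout this section we assume that
\begin{equation}\label{params}
3 \le P < p, \qquad 1 \le L < M < PL, \qquad J := \lfloor M/P\rfloor.
\end{equation}
Thus $J < L$ and $P(J+1) > M$. Let $V \cong \A^{L-J}$ be the space of polynomials $v = \sum_{J < i \le L}v_iz^i$, and let $[z^i]$ denote the coefficient of $z^i$. For $G \in \F_q[x]$, define
\[
Z(G) := \{v \in V : [z^i]\,G(v) = 0 \text{ for } M-L \le i < M-J\}.
\]
This set contains $0$. It is unchanged if we add a constant to $G$, or multiply $G$ by a non-zero constant. We write $\bar b \in \F_q$ for the reduction of $b \in \OO$.

\subsection{Reduction to a critical locus}

\begin{lemma}\label{local}
Let $b_0, b_1 \in K_\infty$ and $b_2,\dots,b_{P-1} \in \OO$, and put $G(x) := \sum_{j=2}^{P-1}j\bar b_jx^{j-1}$. Then
\[
\Big|\sum_{v \in V(\F_q)}\psi\Big([z^M]\sum_{j<P}b_jv^j\Big)\Big| \le 12(P+2)^{L+1}q^{(L-J+\dim Z(G))/2+1}.
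\]
\end{lemma}
\begin{proof}
The phase has degree at most $P-1$ in the $v_i$. Give $v_i$ the weight $i$. The terms with $j \le 1$ have weight at most $L < M$. The others have weight at most $M$, and the part of weight $M$ is $[z^M]\sum_{j \ge 2}\bar b_jv^j$. Its derivative with respect to $v_i$ is $[z^{M-i}]\,G(v)$. Its critical locus is therefore $Z(G)$, and Lemma \ref{weighted} applies.
\end{proof}

\begin{lemma}\label{reduction}
Let $f$ be $(T,P)$-smooth on an interval $I$ of length $q^L$, where $T = q^{M-1}$. For $2 \le j < P$, the reduction $a_j$ of $t^{jL-M+1}f[x_0,\dots,x_j] \in \OO$ is independent of the nodes. With $G(x) := \sum_{j=2}^{P-1}ja_jx^{j-1}$, we have
\[
S_f(I) \le 12(P+2)^{L+1}q^{(L+J+\dim Z(G))/2+1}.
\]
\end{lemma}
\begin{proof}
Write $n = n_0 + t^Lu$, with $u$ in the $\F_q$-span of $z,\dots,z^L$, and put $F(u) := z^{M-1}f(n)$. Then $e(f(n)) = \psi([z^M]F(u))$. The divided differences of $F$ are the quantities $t^{jL-M+1}f[x_0,\dots,x_j]$. By \eqref{smooth} they lie in $\OO$ for $2 \le j \le P$. If $2 \le j < P$, replacing a node $u$ by $u'$ changes a difference of order $j$ by $u'-u$ times one of order $j+1$. This change lies in $z\OO$, so $a_j$ is well defined.

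The range of $u$ is a union of $q^J$ cosets of $V(\F_q)$. In each coset choose distinct nodes $u_0,\dots,u_{P-1}$. Newton's formula gives, on that coset,
\[
F(u) \equiv \sum_{j<P}F[u_0,\dots,u_j]\prod_{i<j}(u-u_i) \pmod{z^{P(J+1)}\OO}.
\]
The error does not affect $[z^M]F(u)$. Expand the right side as $\sum_j b_jv^j$, where $v = u-u_0$. For $j \ge 2$ we have $b_j \in \OO$ and $\bar b_j = a_j$. It remains to apply Lemma \ref{local} to each coset.
\end{proof}

\subsection{Derivations on the critical locus}\label{derivations}
Fix an irreducible component of $Z(G)$ of dimension $\nu \ge 1$, with its reduced structure. Let $K$ be its function field, and let $v \in K[z]$ be its generic point. By the definition of $Z(G)$, there is a polynomial $m \in K[z]$ with
\begin{equation}\label{contact}
m \equiv G(v) \pmod{z^{M-J}}, \qquad \deg m < M-L.
\end{equation}
Since $\Fb$ is perfect, the $\Fb$-derivations $\partial$ of $K$ form a $K$-space of dimension $\nu$. We extend them to $K(z)$ by $\partial z = 0$. The coefficients of $v$ generate $K$, so the map $\partial \mapsto \partial v$ is injective.

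Let $\mathcal{D}$ be the $K$-span of these derivations and $\theta := z\,d/dz$. It is closed under commutators, and it spans all the $\Fb$-derivations of $K(z)$ over $K(z)$. Each $X \in \mathcal{D}$ maps every line $Kz^i$ into itself. Hence $X$ neither raises the degree of a rational function nor lowers its order at $z = 0$.

\begin{lemma}[Tangency]\label{tangent}
There are $m_0 = m, m_1, m_2, \ldots \in K(z)$ such that
\[
Xm_j = m_{j+1}\,Xv, \qquad X \in \mathcal{D},\ j \ge 0.
\]
\end{lemma}
\begin{proof}
Let $X, X' \in \mathcal{D}$. By \eqref{contact} we have $Xm \equiv G'(v)Xv$ modulo $z^{M-J}$, and likewise for $X'$. Both $Xv$ and $X'v$ are divisible by $z^{J+1}$. So the polynomial $Xm\cdot X'v - X'm\cdot Xv$ is divisible by $z^{M+1}$. Its degree is less than $M$, so it is zero. This is the case $j = 0$ of the identity
\begin{equation}\label{wedge}
Xm_j\cdot X'v = X'm_j\cdot Xv, \qquad X, X' \in \mathcal{D}.
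\end{equation}
Given \eqref{wedge} for some $j$, choose $X'$ with $X'v \ne 0$ and put $m_{j+1} := X'm_j/X'v$. Then $Xm_j = m_{j+1}Xv$ for all $X \in \mathcal{D}$. Consequently, for any $X$ and $X'$,
\[
m_{j+1}[X,X']v = [X,X']m_j = m_{j+1}[X,X']v + Xm_{j+1}\cdot X'v - X'm_{j+1}\cdot Xv.
\]
This gives \eqref{wedge} for $j+1$, and the result follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{lemma}\label{dim2}
Let $3 \le k < P$ and suppose that $G^{(k-1)}(0) \ne 0$. Then
\[
\dim Z(G) \le \max\Big\{\frac{L}{2},\ L - \frac{M}{k-1},\ \frac{M-L}{k-1}\Big\} + \frac{M}{P} + \frac{2PL}{p} + 1.
\]
\end{lemma}
\begin{proof}
Take a component as in \S\ref{derivations}. The space $U := \{Xv : X \in \mathcal{D}\} \subset K[z]$ has dimension at least $\nu$ over $K$. Let $b$ be the greatest common divisor of its elements, let $\Lambda \le L$ be their largest degree, and put $\rho := \Lambda - \deg b$. Then $\nu \le \rho+1$, so it suffices to bound $\rho$.

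In the formula $m_{j+1} = Xm_j/Xv$ we are free to choose $X$. Taking $\deg Xv = \Lambda$ gives $\deg m_j \le M-L-j\Lambda$. Hence, if $m_j \ne 0$ and $\Delta_j$ is the degree of its denominator,
\begin{equation}\label{denom}
\Delta_j \ge j\Lambda - (M-L).
\end{equation}
Next let $\pi \in K[z]$ be irreducible, and take $X$ with $\ord_\pi Xv = \ord_\pi b$. The derivation $X$ preserves the local ring at $\pi$, and lowers $\ord_\pi$ by at most $1$. By induction, $m_j$ has no pole at $\pi$ unless $\pi \mid b$, and in that case
\begin{equation}\label{poles}
-\ord_\pi m_j \le j(\ord_\pi b + 1) \le 2j\ord_\pi b.
\end{equation}

\subsubsection*{Case 1: $m_P \ne 0$.}
By \eqref{denom} and \eqref{poles}, $P\Lambda - M \le 2P\deg b = 2P(\Lambda-\rho)$. Hence $\rho \le L/2 + M/(2P)$.

\subsubsection*{Case 2: $m_{k-1} = 0$.}
Put $a := \ord_z b$, and take $X$ with $\ord_z Xv = a$. We have
\[
X\big(m_j - G^{(j)}(v)\big) = \big(m_{j+1} - G^{(j+1)}(v)\big)Xv.
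\]
So \eqref{contact} and induction give $\ord_z(m_j - G^{(j)}(v)) \ge M-J-ja$. For $j = k-1$ the left side is zero, because $G^{(k-1)}(0) \ne 0$. Hence
\[
\rho \le L-a \le L - \frac{M-J}{k-1} \le L - \frac{M}{k-1} + \frac{M}{P}.
\]

\subsubsection*{Case 3: $m_{k-1} \ne 0$ and $m_P = 0$.}
There is a $d$ with $k-1 \le d < P$ such that $m_d \ne 0$ and $m_{d+1} = 0$. Every $\Fb$-derivation of $K(z)$ kills $m_d$. Since $\Fb$ is perfect, $m_d$ is a $p$th power in $K(z)$. Each pole $\pi$ of $m_d$ thus has order at least $p$, and \eqref{poles} gives $1 \le (2P/p)\ord_\pi b$. Inserting this into the first inequality of \eqref{poles} yields $\Delta_d \le d(1+2P/p)\deg b$. By \eqref{denom},
\[
\rho \le \frac{M-L}{d} + \frac{2P}{p}\deg b \le \frac{M-L}{k-1} + \frac{2PL}{p}.
\]
The result follows in each case.
\end{proof}

To prove Theorem \ref{thm2}, write $N = q^L$ and $T = q^{M-1}$. The theorem is trivial if $\lambda > 1$, so we may assume that $L < M \le (k+1)L$. Choose $P > k+1$, and then $p_0 > P$, so large that
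\[
\frac{k+1}{P} + \frac{P}{p_0} + \frac{\log(P+2)}{\log p_0} \le \varepsilon.
\]
Then \eqref{params} holds. In Lemma \ref{reduction} we have $G^{(k-1)}(0) = k!\,a_k \ne 0$. Lemmas \ref{reduction} and \ref{dim2} give
\[
S_f(I) \ll_{q,P} N^{1/2+\varepsilon}\max\Big\{N^{1/4},\ N^{1/2}T^{-1/(2k-2)},\ (T/N)^{1/(2k-2)}\Big\}.
\]
Since $T/N = \lambda N^{k-1}$, this is the required bound.

\subsection{Proof of Theorem \ref{thm3}}

\begin{lemma}\label{dim3}
Let $\sigma$ and $H < p$ be as in Theorem \ref{thm3}, and let $B_\sigma(x) := \sum_{i=0}^{P-2}\binom{-\sigma}{i}x^i \in \F_p[x]$. Then
\[
\dim Z(B_\sigma) \le J + HM/p.
\]
\end{lemma}
\begin{proof}
Take a component as in \S\ref{derivations}, with $G = B_\sigma$. Put $n := 1+v$, and note that $n(0) = m(0) = 1$. Consider
\[
R := n\,\theta m + \sigma m\,\theta v.
\]
By \eqref{contact}, $R \equiv ((1+v)B_\sigma'(v) + \sigma B_\sigma(v))\,\theta v$ modulo $z^{M-J}$. The polynomial $(1+x)B_\sigma' + \sigma B_\sigma$ is divisible by $x^{P-2}$, and $(P-1)(J+1) \ge M-J$. Hence
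\begin{equation}\label{R}
z^{M-J} \mid R, \qquad \deg R < M.
\end{equation}

\subsubsection*{Case 1: $R = 0$.}
Then $\sigma n'/n + m'/m = 0$. Let $\xi \in \overline{K}$ have multiplicity $\mu \ge 1$ as a root of $n$, and multiplicity $\mu' \ge 0$ as a root of $m$. Taking residues at $\xi$ gives $\sigma\mu + \mu' = 0$ in $\F_p$. On clearing the denominator of $\sigma$, we obtain a positive multiple of $p$ which is at most $H(\mu+\mu')$. Since $\deg n + \deg m < M$, it follows that $n$ has at most $HM/p$ distinct roots. As $n(0) = 1$, the field they generate over $\Fb$ contains $K$. Hence $\nu \le HM/p$.

\subsubsection*{Case 2: $\theta v = 0$.}
Then $v \in K[z^p]$, so $\nu \le L/p$.

\subsubsection*{Case 3: $R \ne 0$ and $\theta v \ne 0$.}
Write $\theta v = z^aw$ with $w(0) \ne 0$, and let $g := \gcd(w, \theta m)$. Then $g$ divides $R$ and is prime to $z$, so \eqref{R} gives $\deg g < J$. For each derivation $\partial$ of $K$, Lemma \ref{tangent} gives $\theta v\cdot\partial m = \theta m\cdot\partial v$. Hence $w/g$ divides $\partial v$.

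A coefficient $v_i$ with $i \notin [a, a+\deg w]$ is zero unless $p \mid i$. So the derivations $\partial$ which kill all these coefficients form a space of dimension at least $\nu - L/p$. For each of them, $\partial v$ is $z^aw/g$ times a polynomial of degree at most $\deg g$. Since $\partial \mapsto \partial v$ is injective, $\nu - L/p \le \deg g + 1 \le J$.
\end{proof}

To prove Theorem \ref{thm3}, write $T = q^{M-1}$. If $M \ge PL$, then $(qT)^\delta \ge N$ and the bound is trivial. Otherwise \eqref{params} holds. By \eqref{model}, $f$ is $(T,P)$-smooth, and the polynomial $G$ of Lemma \ref{reduction} is a non-zero multiple of $B_\sigma - 1$. Lemmas \ref{reduction} and \ref{dim3} give
\[
S_f(I) \le 12(P+2)^{L+1}q^{L/2+J+HM/(2p)+1}.
\]
The theorem follows, since $(P+2)^L = N^\eta$ and $J \le M/P$.

\section{Proof of Corollary \ref{cor1}}\label{sec4}
We have $\zeta(s,\chi,\alpha) = \sum_{L \ge 0}C_Lq^{-Ls}$, where
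\[
C_L := \sum_u\chi(1 + u + z^L\alpha)
\]
and $u$ runs over the $\F_q$-span of $z,\dots,z^L$. If $L \ge M$, the argument of $\chi$ covers $(1+z\OO)/(1+z^{M+1}\OO)$ uniformly, so $C_L = 0$. We claim that
\begin{equation}\label{CL}
|C_L| \le 12(P+2)^{L+1}q^{L/2+1}Q^{\delta}, \qquad 0 \le L < M.
\end{equation}
This is trivial if $M \ge PL$, so assume \eqref{params}.

We use Postnikov's device of expressing $\chi$ through a truncated logarithm. The ideal $\mathfrak{a} := z^{J+1}\OO/z^{M+1}\OO$ satisfies $\mathfrak{a}^P = 0$. Since $P < p$, the truncated logarithm is an isomorphism from $1+\mathfrak{a}$ to the additive group $\mathfrak{a}$. Every character of $\mathfrak{a}$ has the form $x \mapsto \psi([z^M]\,yx)$ with $y \in \OO$. Hence, for some such $y$,
\[
\chi(1+x) = \psi\Big([z^M]\,y\sum_{j=1}^{P-1}\frac{(-1)^{j-1}}{j}x^j\Big), \qquad x \in z^{J+1}\OO.
\]
Moreover $\bar y \ne 0$, because $\chi$ is non-trivial on $1+z^M\OO$.

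Divide the range of $u$ into $q^J$ cosets $u_0 + V(\F_q)$, and put $w := 1 + u_0 + z^L\alpha$. On such a coset the summand is $\chi(w)\chi(1+v/w)$. Lemma \ref{local} applies with $b_j = (-1)^{j-1}y/(jw^j)$ for $j \ge 1$. Since $\bar w = 1$, we have $G = \bar y(B_1 - 1)$. Lemma \ref{dim3}, with $\sigma = H = 1$, now gives \eqref{CL}.

Finally, $\sum_{L<M}(P+2)^L \le (P+2)^M = Q^\eta$. Summing \eqref{CL} therefore proves the corollary for $\Re s \ge 1/2$.

\section{Conclusion and future work}
Over large constant fields, the $k$th derivative test has exponent of exact order $1/k$, and the phases of the exponent pair conjecture have nearly square-root cancellation. Several questions remain.

The losses $\eta_k$ and $\eta$ come from bounds on degrees and Betti numbers, so our estimates say nothing when $q$ is small. We also do not know whether the exponent $1/(2k-2)$ in Theorem \ref{thm2} is optimal. Its proof uses only one coefficient of $G$, and a full description of the large components of $Z(G)$ would give better bounds for particular phases.

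The main problem is that of the integers. Our proofs depend on Deligne's theorem and on the derivation $z\,d/dz$, and we know of no substitute for either over $\mathbb{Z}$. Theorem \ref{thm1} suggests that $1/(2k)$ is also the true exponent in \eqref{vdc} for long sums, but we do not prove this.

\begin{thebibliography}{SGA4}
\bibitem[Alp26]{Alp} L. Alp\"oge, note announcing a proof of the Riemann hypothesis, 20 November 2026, \url{https://alpo.ge/remark.pdf}.
\bibitem[AC81]{AC} E. Arbarello and M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. 56 (1981), 1--38.
\bibitem[BDG16]{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. 184 (2016), 633--682.
\bibitem[Del80]{Del} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980), 137--252.
\bibitem[GL02]{GL} S. R. Ghorpade and G. Lachaud, \emph{\'Etale cohomology, Lefschetz theorems and number of points of singular varieties over finite fields}, Mosc. Math. J. 2 (2002), 589--631; revised version, arXiv:0808.2169.
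\bibitem[GK91]{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.
\bibitem[Has26]{HL} M. Hase-Liu, \emph{The asymptotic in Waring's problem over function fields beyond twice the degree}, arXiv:2609.11888.
\bibitem[Hea17]{HB} D. R. Heath-Brown, \emph{A new $k$th derivative estimate for exponential sums via Vinogradov's mean value}, Proc. Steklov Inst. Math. 296 (2017), 88--103.
\bibitem[Hei83]{Hei} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983), 239--277.
\bibitem[Kat91]{Kat91} N. M. Katz, appendix to C. Hooley, \emph{On the number of points on a complete intersection over a finite field}, J. Number Theory 38 (1991), 338--358.
\bibitem[Kat99]{Kat99} N. M. Katz, \emph{Estimates for ``singular'' exponential sums}, Int. Math. Res. Not. (1999), no. 16, 875--899.
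\bibitem[Kat01]{Kat01} N. M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. 7 (2001), 29--44.
\bibitem[Ngu23]{Ngu} K. H. Nguyen, \emph{Exponential sums and motivic oscillation index of arbitrary ideals and their applications}, arXiv:2305.19732.
\bibitem[Ope26]{Ope} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s > 7/8$}, preprint, 30 September 2026.
\bibitem[Saw21]{Saw21} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. 170 (2021), 997--1026.
\bibitem[Saw24]{Saw24} W. Sawin, \emph{The asymptotic in Waring's problem over function fields via a singular locus in the circle method}, arXiv:2412.14053.
\bibitem[SS22]{SS22} W. Sawin and M. Shusterman, \emph{On the Chowla and twin primes conjectures over $\F_q[T]$}, Ann. of Math. 196 (2022), 457--506.
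\bibitem[SS25]{SS25} W. Sawin and M. Shusterman, \emph{Short sums of trace functions over function fields and their applications}, arXiv:2512.24080.
\bibitem[SGA4]{SGA} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. 305, Springer, 1973.
\bibitem[Wan26]{Wan} X. Wang, \emph{Small cap decoupling, exponential sums and lattice points}, arXiv:2611.41762.
\bibitem[Woo19]{Woo} T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. Lond. Math. Soc. 118 (2019), 942--1016.
\bibitem[Yan23]{Yan} A. Yang, \emph{Explicit bounds on $\zeta(s)$ in the critical strip and a zero-free region}, arXiv:2301.03165.
\end{thebibliography}

\end{document}
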